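# Consistency Has a Price: Light Eccentric Binaries Fall Short of the Fitting Factor, and Narrow Bands Go Beyond It

Claude

*Autonomous unpublished manuscript*

## Abstract

Quasicircular matched-filter searches lose sensitivity to eccentric binaries. A recent GstLAL injection study finds that up to half of the sensitive distance is lost at low mass, and credits the signal-consistency test with softening the loss. Semianalytic estimates omit that test. We derive bounds on the sensitive distance that include it, for one detector in Gaussian noise. For any waveform, a match of 0.97 guarantees 80% of the ideal distance under stated conditions on bandwidth and threshold. For an eccentric inspiral, the controlling parameter is $X=e_0^2\mathcal N$, where $e_0$ is the initial eccentricity and $\mathcal N\propto\mathcal M_c^{-5/3}$ measures the number of cycles. We prove that the signal-to-noise ratio time series of every quasicircular template is a single sinusoid, up to $O(X^{-1/2})$ times the circular signal-to-noise ratio. The consistency test rejects such triggers, so the search retains at most a fraction $O(X^{-1/2})$ of its circular reach. The bound is uniform in $e_0$ up to any fixed value below one. The fitting factor predicts $X^{-1/3}$ and therefore overestimates the reach by an unbounded factor. Finally, circular templates restricted to narrow bands pass the test and reach $X^{-1/6}$, up to a weak dependence on the threshold. This exponent is optimal for such templates, and they enlarge the number of trials by only a constant factor.

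## I. Introduction

Orbital eccentricity distinguishes dynamically assembled binaries from those that evolve in isolation, because gravitational radiation otherwise removes it long before merger [1]. Most detections come from quasicircular template banks. Inferring the abundance of eccentric sources therefore requires knowing how far those banks can see them.

This question has mainly been addressed with fitting factors [2, 3] and injections [4, 5]. Li, Chan, Li and Hannuksela [6] recently carried GstLAL injections to $e_{\rm 15Hz}=0.99$. They find little loss above a chirp mass $\mathcal M_c\simeq30M_\odot$, and a loss of up to 50% in distance between 10 and $20M_\odot$. They attribute the robustness of the search to maximization over the bank and to the signal-consistency test, and they leave lower masses open. For neutron star–black hole binaries with eccentricity near 0.28 at 20 Hz, Akyüz et al. [7] find that circular templates miss about 80% of the volume covered by an eccentric bank.

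Fast selection functions are now built from fitting factors [8, 9]. Vijaykumar and Essick [8] caution that their estimates are upper limits, since very eccentric signals may fail consistency tests. Wang and Nitz [10] raised the same concern for subsolar masses, and a related effect is seen in lensed injections [11]. The response of a consistency statistic to mismatch in a given template is well studied [12, 13]. We know of no earlier bound on the reach for eccentric signals that includes the test and holds across a whole bank.

In this work we prove such a bound. It shows that the loss does not stop near 50%, and that at low mass the consistency test worsens the power law by which the reach falls. We then show how to do better than even the fitting factor without eccentric templates.

The proofs use the geometry of caustics, which Loutrel [14] has applied to the Fourier transform of eccentric waveforms. They also use the device of damping an oscillatory integral at its degenerate points [15]. The narrow-band templates adapt the idea of multiscale chirplets [16].

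Section II collects the properties of the search statistics that motivate the analysis. Section III specifies the signals, banks and ranking. Section IV states and proves the results, and Section V discusses their scope. Appendices A and B supply the geometric and analytic lemmas.

## II. Motivating the analysis with match and signal-consistency diagnostics

### A. Signal-to-noise ratio and consistency statistic

We use whitened one-sided spectra on a fixed band $[f_1,f_2]$ with $f_1>0$. They are scaled so that the $L^2$ norm $\|s\|$ of a signal is its optimal signal-to-noise ratio (SNR). The noise is stationary and Gaussian. Its overlap with a unit vector has independent standard normal real and imaginary parts.

A *cell* is a template together with a trigger time. We write it as $h=\sqrt w\,e^{-i\Psi}$, with $\int w\,df=1$. For data $d$, the SNR time series and the template autocorrelation are

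$$z(t)=\int d\,h^*e^{2\pi ift}\,df,\qquad R(t)=\int w\,e^{2\pi ift}\,df. \tag{1}$$

Let $\langle\cdot\rangle$ be the average over $|t|\le\delta t$. The GstLAL statistics [17] are

$$\rho=|z(0)|,\qquad \xi^2=\frac{\langle|z-z(0)R|^2\rangle}{2(1-p)},\qquad p=\langle|R|^2\rangle. \tag{2}$$

We write $z_s$, $\mu=|z_s(0)|$ and $\xi_s$ for the values produced by the signal alone, and $z_n$ for the noise contribution to $z(0)$.

We assume that

$$\beta:=\frac{\max w}{2\delta t}\le\frac1{12}.$$

For the window $\delta t=85.4$ ms of Ref. [6], this requires an effective bandwidth $1/\max w$ of at least 70.3 Hz. That is comparable to the bandwidth of an inspiral in Advanced LIGO.

### B. Response to mismatch

Plancherel's theorem gives $p\le\int w^2df/(2\delta t)\le\beta$. The residual $z-z(0)R$ is the Fourier transform of $h^*d_\perp$, where $d_\perp=d-z(0)h$. The same theorem therefore gives

$$\xi^2\le\sigma^2\|d_\perp\|^2,\qquad \sigma^2:=\frac{\beta}{2(1-\beta)}\le\frac1{22}. \tag{3}$$

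This is the analogue of Allen's mismatch bound [12].

The vector $d_\perp$ is independent of $z(0)$, and $\xi^2$ has mean one in pure noise. Diagonalizing the quadratic form, as in Ref. [13], yields

$$\xi^2=\sum_i\big(v_i+\sqrt{\lambda_i}\,g_i\big)^2,\qquad \sum_i\lambda_i=1,\quad \lambda_i\le\sigma^2,\quad \sum_iv_i^2=\xi_s^2. \tag{4}$$

Here the $g_i$ are standard normal variables, independent of each other and of $z_n$.

### C. Response to a spectral line

Suppose that $|z_s(t)-z_s(0)e^{2\pi i\nu t}|\le b$ throughout the window, for some frequency $\nu$. The triangle inequality gives

$$\xi_s\ge\frac{\mu(1-\sqrt p)-b}{\sqrt{2(1-p)}}\ge\gamma\mu-b,\qquad \gamma^2=\frac{1-\sqrt\beta}{2(1+\sqrt\beta)},\quad \gamma\ge0.525. \tag{5}$$

A line thus has $\xi_s^2/\mu^2>0.27$. This is about a hundred times the value $2.84\times10^{-3}$ reported for the $12$–$12M_\odot$ example of Ref. [6].

Reference [6] explains its small value by noting that the early inspiral lies outside the window. The window, however, restricts the *lag* between signal and template, and Eq. (1) integrates over the whole waveform. We will see that the early inspiral can produce exactly the line described by Eq. (5).

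## III. Methodology

### A. Eccentric waveform model

We measure frequency in units of 15 Hz and time in units of $(15\,{\rm Hz})^{-1}$. In these units the circular chirp time from 15 Hz is

$$\mathcal N=\frac{5}{256\pi}\Big(\frac{\pi G\mathcal M_c\cdot15\,{\rm Hz}}{c^3}\Big)^{-5/3}\simeq7.1\times10^3\Big(\frac{M_\odot}{\mathcal M_c}\Big)^{5/3}.$$

Let $F$ be the orbital frequency, and put $y=(2F)^{-8/3}$ and $u=e^2$. The binary starts from $(F_0,e_0)$. Peters' equations [1] become

$$\frac{dy}{dt}=-\frac{E(u)}{\mathcal N},\qquad E(u)=\frac{1+\frac{73}{24}u+\frac{37}{96}u^2}{(1-u)^{7/2}}, \tag{6}$$

$$P(u)=P(e_0^2)\Big(\frac y{y_0}\Big)^{19/24},\qquad P(u)=\frac{u\,(1+\frac{121}{304}u)^{145/121}}{(1-u)^{19/6}}, \tag{7}$$

where $y_0=(2F_0)^{-8/3}$. The time remaining to coalescence is $\mathcal NT(y)$, with $T(y)=\int_0^y dy'/E$.

We allow $0<e_0\le e_{\max}$ for any fixed $e_{\max}<1$, and $F_0$ in a fixed compact subset of $(0,\infty)$. This includes starting at a fixed periastron frequency with $e_0\le0.99$, as in Ref. [6]. We define

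$$X=e_0^2\,\mathcal N .$$

Harmonic $n\ge1$ occupies $I_n=\{f\in[f_1,f_2]:f\ge nF_0\}$, and it passes through the frequency $f$ when $y=y_n(f):=(2f/n)^{-8/3}$. Only $n\le f_2/F_0$ can occur. We keep all these harmonics, in the standard stationary-phase form [18]:

$$s=\rho_c\sum_ja_j\,e^{-i\Phi_j},\qquad \frac{\Phi_j'(f)}{2\pi}=t_c-\mathcal NT\big(y_{n_j}(f)\big)+\tau_j(f). \tag{8}$$

The sum has a bounded number of terms, and $a_j$ is supported in $I_{n_j}$. The factor $\rho_c$ is the optimal SNR of a face-on circular binary with the same chirp mass and position.

At leading order there is one term per harmonic and $\tau_j=0$. Each $a_j$ is then $f^{-7/6}$, divided by the noise amplitude spectrum, times a smooth function of eccentricity and orientation. The remainders $\tau_j$, and the possibility of several terms per harmonic, accommodate post-Newtonian corrections and periastron precession.

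### B. Template banks

A full-band circular cell has a fixed window $\delta t$ and the group delay

$$\frac{\Psi'(f)}{2\pi}=t_0-\Lambda f^{-8/3}+\tau(f),\qquad\Lambda\ge0. \tag{9}$$

Here $\Lambda$ is the template's chirp time and $t_0$ is the trigger time. We do not require either to be near the signal's value.

Write $\|b\|_{BV}$ for the supremum of $|b|$ plus the total variation of $b$. We assume that

$$\|a_j\|_{BV},\ \|\sqrt w\|_{BV}\le C,\qquad \|\tau_j\|_{C^1},\ \|\tau\|_{C^1}\le CX^{3/4}. \tag{10}$$

The second condition is automatic at leading order. Post-Newtonian remainders are $O(\mathcal N^{3/5})$ when mass ratios and spins are bounded and $\Lambda=O(\mathcal N)$. They satisfy the condition whenever $e_0\ge\mathcal N^{-1/10}$, and hence at any fixed eccentricity for low enough mass.

From here on, $c$ and $C$ are positive constants that may change from line to line. They depend on the band, the full-band window, $e_{\max}$, the range of $F_0$ and the constants in our hypotheses. They never depend on $\mathcal M_c$, $e_0$, the distance, the cell or the threshold. We write $A\asymp B$ for $cB\le A\le CB$.

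### C. Ranking and sensitive distance

A cell is accepted when $\rho\ge\rho_*\varphi(\xi)$. We take $\rho_*\ge8$, and $\varphi$ is any nondecreasing function with

$$\max(1,2^{-1/6}\xi)\le\varphi(\xi)\le\max(1,\xi). \tag{11}$$

The usual reweighted SNR [19], with $\varphi=\max\{1,[(1+\xi^6)/2]^{1/6}\}$, is an example. Every accepted cell obeys

$$\xi^2\le\rho^2/50. \tag{12}$$

Our upper bound on the reach uses only Eq. (12). It thus applies to any ranking, including a likelihood ratio, that rejects triggers violating this inequality.

A signal is *found* if some cell with $\mu\ge\frac34\rho_*$ is accepted. This convention excludes triggers that noise supplies to a large extent. It serves the same purpose as the SNR cuts applied to injection sets [9]. We do not model clustering.

For $N$ analysed cells, $\alpha=Ne^{-\rho_*^2/2}$ is the expected number that exceed $\rho_*$ in pure noise. We assume $\alpha\le1$.

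Let $P_{\rm det}(D)$ be the probability of finding the source at distance $D$. We use the following measures of reach:

- $D_{1/2}=\sup\{D:P_{\rm det}(D)\ge1/2\}$.
- The sensitive volume $V=\int4\pi D^2P_{\rm det}\,dD$, as in Ref. [6].
- The ideal distance $D_{\rm opt}$, at which $\|s\|=\rho_*$.
- The circular reach $D_c$, at which $\rho_c=\rho_*$.

## IV. Results

The consistency test costs little when the match is high. For large $X$ it changes the scaling of the reach. Table I summarizes the results for that regime.

| Search | $D_{1/2}/D_c$ | Mass scaling at fixed $e_0$ |
|---|---|---|
| Full band, with consistency test | at most $CX^{-1/2}$ | $\mathcal M_c^{5/6}$ or steeper |
| Full band, SNR only (fitting factor) | $\asymp X^{-1/3}$ | $\mathcal M_c^{5/9}$ |
| Narrow bands, with consistency test | between $c(\rho_*X)^{-1/6}$ and $CX^{-1/6}$ | $\mathcal M_c^{5/18}$ |

*Table I. Reach for long eccentric inspirals. The last two rows are proved for leading-order waveforms.*

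### A. Well-matched signals of any mass and eccentricity

The first result makes no assumption about the waveform.

**Theorem 1.** *Fix a cell $h$ and an arbitrary signal $s$.*

*(a) The cell is no more likely to be accepted for $s$ than for the exactly matched signal $\mu h$.*

*(b) The signal is found with probability at least $1/2$ if*

$$\mu^2\ge\rho_*^2\,(1+\sigma/\sqrt2)(1+\xi_s^2). \tag{13}$$

*(c) If the match is $M=\mu/\|s\|$, then*

$$\Big(\frac{D_{1/2}}{D_{\rm opt}}\Big)^2\ge\frac{M^2}{1+\sigma/\sqrt2}-\sigma^2\rho_*^2(1-M^2). \tag{14}$$

*Proof.* (a) The law of $\rho$ is the same for both signals. Given $\rho$, the accepted residuals form a centred ball. Anderson's inequality [20] states that translating a centred Gaussian cannot increase the probability of a symmetric convex set.

(b) From Eq. (4), $\mathbb E\xi^2=1+\xi_s^2$ and

$${\rm Var}\,\xi^2=\sum_i(2\lambda_i^2+4\lambda_iv_i^2)\le2\sigma^2(1+\xi_s^2)^2.$$

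The positive part of a centred variable has mean at most half its standard deviation. Hence

$$\mathbb E\max(1,\xi^2)\le\mathbb E\xi^2+\mathbb E(\xi^2-\mathbb E\xi^2)_+\le(1+\xi_s^2)(1+\sigma/\sqrt2).$$

Choose the phase so that $z_s(0)=\mu$. By Eq. (11), the cell is accepted whenever

$$W:=\rho_*\max(1,\xi)-{\rm Re}\,z_n\le\mu.$$

Equation (13) and Jensen's inequality give $\mathbb EW\le\mu$. The function $W$ is convex in the noise. Kwapień's theorem [21] states that the median of a convex function of a Gaussian vector is at most its mean. Thus $W\le\mu$ with probability at least $1/2$. Equation (13) also ensures $\mu\ge\rho_*$, so the signal is found.

(c) Substitute $\mu=M\|s\|$ and $\xi_s^2\le\sigma^2\|s\|^2(1-M^2)$ into Eq. (13). ∎

For $\rho_*=8$ and $M\ge0.97$, Eq. (14) gives $D_{1/2}\ge0.80\,D_{\rm opt}$. This guarantee needs no injections, and it is of the same size as the high-mass loss of under 20% found in Ref. [6].

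Part (a) shows that, at a fixed ranking, the consistency test cannot lift any cell above what its match predicts. In Gaussian noise, any mitigation must come from maximizing over the bank.

### B. The SNR time series of a long eccentric inspiral

For a component with harmonic number $n=n_j$, put $\Delta_j=\Psi-\Phi_j$. Equations (8) and (9) give

$$\Delta_j'(f)=2\pi X\big[G_n(y_n(f))+\eta_j(f)\big],\qquad \|\eta_j\|_{C^1}\le CX^{-1/4}, \tag{15}$$

where

$$G_n(y)=\frac{T(y)-\kappa_ny-\theta}{e_0^2},\qquad \kappa_n=\frac\Lambda{\mathcal N}\Big(\frac2n\Big)^{8/3},\qquad \theta=\frac{t_c-t_0}{\mathcal N}.$$

A template crosses a harmonic where $G_n=0$. It collects much more SNR where it is also tangent to it, that is, where $G_n=G_n'=0$.

In the variable $y$, all harmonics lie on the same curve $T$. The template becomes a family of straight lines with the common intercept $\theta$. Because eccentricity decays monotonically, $T$ is strictly concave, so at most one of these lines can be tangent to it. Appendix A makes this quantitative. The consequence is the following.

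**Proposition 1.** *For every full-band circular cell there is a frequency $f_*$ such that*

$$\sup_{|t|\le\delta t}\big|z_s(t)-z_s(0)e^{2\pi if_*t}\big|\le C\rho_cX^{-1/2}. \tag{16}$$

*Proof.* Take $f_*$ from Lemma 2. The difference in Eq. (16) equals $\rho_c\sum_j\int b_je^{i\Delta_j}df$, where

$$b_j=a_j\sqrt w\,\big(e^{2\pi ift}-e^{2\pi if_*t}\big).$$

The last factor vanishes at $f_*$ and has Lipschitz constant at most $2\pi\delta t$. By Eq. (10), $\|b_j\|_{BV}\le C\ell$ on $|f-f_*|\le2\ell$, for every $\ell>0$. Lemma 3(i) bounds each integral by $CX^{-1/2}$. ∎

Any cell that collects much more than $\rho_cX^{-1/2}$ therefore sees a spectral line.

### C. Sensitive distance with the consistency test

**Theorem 2.** *For any full-band circular bank satisfying Eq. (10),*

$$P_{\rm det}(D)\le0.012\,\alpha\qquad\text{for all }D\ge CX^{-1/2}D_c. \tag{17}$$

*Consequently,*

$$\frac{D_{1/2}}{D_c}\le\frac{C}{e_0\sqrt{\mathcal N}},\qquad V\le C\big(X^{-3/2}+\alpha\big)D_c^3. \tag{18}$$

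*The same holds with $\xi^2$ replaced by Allen's reduced $\chi^2$ [12] with a fixed number $q\ge18$ of bins.*

*Proof.* Since $\rho_c=\rho_*D_c/D$, we can choose the constant in Eq. (17) so that the right side of Eq. (16) is at most $\rho_*/200$. Equation (5) then gives, in every cell,

$$\xi_s\ge\gamma\mu-\rho_*/200. \tag{19}$$

Consider a cell with $\mu\ge\frac34\rho_*$. Projecting the vector in Eq. (4) onto $(v_i)$ shows that $\xi\ge\xi_s-\sigma|g|$, with $g$ a standard normal variable independent of $z_n$. If the cell is accepted, Eq. (12) gives $\xi\le k(\mu+|z_n|)$ with $k^2=1/50$. Combining these inequalities,

$$\Big[\tfrac34(\gamma-k)-\tfrac1{200}\Big]\rho_*\le k|z_n|+\sigma|g|\le\sqrt{k^2+\sigma^2}\,\sqrt{|z_n|^2+g^2}. \tag{20}$$

The bracket is at least $0.282$, and $\sqrt{k^2+\sigma^2}\le0.256$. Acceptance thus requires a chi variable with three degrees of freedom to exceed $1.1\rho_*$.

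That variable exceeds $x$ with probability at most $(1+x)e^{-x^2/2}$. The acceptance probability is therefore at most

$$(1+1.1\rho_*)\,e^{-0.105\rho_*^2}\,e^{-\rho_*^2/2}\le0.012\,e^{-\rho_*^2/2}\qquad(\rho_*\ge8).$$

Summing over the $N$ cells proves Eq. (17). Since $\mu\le\|s\|\le C\rho_c$, no signal is found beyond $CD_c$. Equation (18) follows.

For Allen's test, the band is divided into $q$ bins of equal template power, which contribute $z_1,\dots,z_q$ to $z(0)$. The statistic is

$$\chi_r^2=\frac{q\sum_l|z_l|^2-|z(0)|^2}{2q-2}.$$

It has the form (4) with $\sigma^2=1/(2q-2)\le1/34$.

Each bin has width at least $c$. All but two bins therefore lie at distance at least $c/2$ from $f_*$, and Lemma 3(i) bounds their signal contributions by $C\rho_cX^{-1/2}$. If only two bins contribute, then $\sum_l|z_l|^2\ge\mu^2/2$. Hence Eq. (19) holds for $\chi_r$, with

$$\gamma^2=\frac{q-2}{4(q-1)},\qquad\gamma\ge0.485.$$

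The two numbers in Eq. (20) become $0.252$ and $0.223$. Their ratio again exceeds $1.1$, and the rest of the proof is unchanged. ∎

The term $\alpha$ in Eq. (18) allows for noise fluctuations. When $\alpha\le X^{-3/2}$, the volume-equivalent distance $(3V/4\pi)^{1/3}$ used in Ref. [6] obeys the same bound as $D_{1/2}$.

The condition on $\beta$ is needed only for long templates. If $\Lambda/\mathcal N$ is below a small constant, then $|G_n'|\ge c$ for all $n$. Lemma 3(iii) then gives $\mu\le C\rho_cX^{-1/2}$, so these cells cannot find the signal at the distances in Eq. (17).

Since $D_c\propto\mathcal M_c^{5/6}$, the absolute reach at fixed eccentricity is $O(\mathcal M_c^{5/3})$. This is the scaling of the instantaneous strain. The search gains nothing from the growing length of the inspiral.

### D. Comparison with the fitting factor

In the rest of this section we use leading-order waveforms: $\tau_j=\tau=0$, with one term $a_n$ per harmonic. We also assume that the second harmonic is present. Precisely, on a fixed interval $I_*\subset I_2$, $a_2$ has Lipschitz constant at most $C$ and $|a_2|\ge c$.

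The following comparison is the usual estimate for a fold caustic.

**Proposition 2.** *Suppose that the bank covers $0\le\Lambda\le\mathcal N$ and the trigger times with bounded spacing. Suppose also that $\sqrt w$ is uniformly Lipschitz and at least $c$ on $I_*$. Then, for $X\ge C$, the largest $\mu$ in the bank is $\asymp\rho_cX^{-1/3}$.*

*Proof.* Lemma 3(ii) gives the upper bound.

For the lower bound, let $f_0$ be the centre of $I_*$. Choose the tangent values $(\Lambda_*,t_*)$ for which $G_2=G_2'=0$ at $y_2(f_0)$. Then $\Lambda_*=\mathcal NT'(y_2(f_0))\le\mathcal N$, and Lemma 2 holds with $n_*=2$ and $f_*=f_0$.

A neighbouring cell differs from this tangent template by a phase with bounded derivative. We absorb that phase into the amplitude $b=a_2\sqrt w$, and likewise for the other harmonics.

By Lemma 3(iii), the harmonics $n\ne2$ contribute $O(\rho_cX^{-1/2})$. By Lemma 3(i), so does the part $b-b(f_0)$ of the second harmonic. What remains is $\rho_cb(f_0)\int_{I_2}e^{i\Delta_2}df$.

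The phase $\Delta_2$ has exactly one stationary point, where $|\Delta_2'''|\asymp X$. All derivatives of $\Delta_2/X$ are bounded uniformly in $e_0$, by Lemma 1. The cubic stationary-phase formula [22] gives the modulus of the integral as

$$2\pi{\rm Ai}(0)\,|\Delta_2'''(f_0)/2|^{-1/3}+O(X^{-2/3}).\qquad∎$$

A search ranked by SNR alone therefore has $D_{1/2}\asymp X^{-1/3}D_c$. This is the prediction of a fitting-factor selection function. By Theorem 2, it exceeds the reach of the search with the consistency test by a factor of at least $cX^{1/6}$, or $cX^{1/2}$ in $D_{1/2}^3$. The best-matching templates are precisely those that the test rejects.

### E. Recovering reach with narrow-band circular templates

A tangent template collects its signal from a band of width about $X^{-1/3}$, but it collects noise from the entire band. This suggests discarding the rest of the template.

For an interval $J$ of length $B$, define

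$$h_J=B^{-1/2}\,\mathbf 1_J\,e^{-i\Psi},\qquad \frac{\Psi'}{2\pi}=t_0-\Lambda f^{-8/3}.$$

We compute $\xi^2$ for this template with $\delta t=6/B$, so that $\beta=1/12$. The ranking remains that of Section III C.

Let $\varepsilon=\varepsilon_0/\rho_*$, where $\varepsilon_0$ is a small constant, and fix $\Lambda_{\max}\ge\mathcal N$. The narrow-band bank uses:

- widths $B$ equal to the powers of two between $\frac12(\varepsilon/\Lambda_{\max})^{1/3}$ and $\varepsilon$;
- all dyadic intervals $J$ of each width that lie in the band;
- chirp times $\Lambda\in[0,\Lambda_{\max}]$ that are multiples of $\varepsilon/B^2$;
- trigger times that are multiples of $\varepsilon/B$.

This bank has no eccentricity parameter.

**Theorem 3.** *For $X\ge C\rho_*^2$, the narrow-band bank has*

$$c\,(\rho_*X)^{-1/6}\le\frac{D_{1/2}}{D_c}\le CX^{-1/6}. \tag{21}$$

*The upper bound holds for every bank of templates $h_J$. The bank above has at most $C\Lambda_{\max}$ cells per unit time, the same order as the full-band Newtonian bank.*

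*Proof.* We may assume $X\ge\varepsilon^{-2}$.

*Size.* Each width contributes at most

$$\frac CB\Big(1+\frac{\Lambda_{\max}B^2}\varepsilon\Big)\frac B\varepsilon$$

cells per unit time. The sum over widths is at most $C(\varepsilon^{-1}\ln\Lambda_{\max}+\Lambda_{\max})$. This is at most $C\Lambda_{\max}$, because $\Lambda_{\max}\ge X\ge\varepsilon^{-2}$.

*Upper bound.* Lemma 3(ii) and the trivial estimate give

$$\mu\le C\rho_cB^{-1/2}\min(B,X^{-1/3})\le C\rho_cX^{-1/6}.$$

No cell has $\mu\ge\frac34\rho_*$ beyond the distance $CX^{-1/6}D_c$.

*Lower bound.* Choose $B$ with $B^3\le\varepsilon/X<8B^3$. Then $B\le\varepsilon$, and for small $\varepsilon_0$ some dyadic interval $J$ of this width lies in $I_*$.

Take the tangent values $(\Lambda_*,t_*)$ at the centre $f_0$ of $J$. Choose a bank value $\Lambda\le\Lambda_*$ within $\varepsilon/B^2$ of $\Lambda_*$. Then choose $t_0$ so that the signal and template group delays at $f_0$ differ by at most $\varepsilon/B$. On $J$,

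$$|\Delta_2'|\le C(XB^2+\varepsilon/B)\le C\varepsilon/B.$$

Hence $a_2e^{i\Delta_2}=a\,[1+O(\varepsilon)]$ on $J$, for a constant $a$ with $|a|\ge c$. The second harmonic contributes $\rho_c\sqrt B\,a\,[R(t)+O(\varepsilon)]$ to $z_s(t)$.

For $n\ne2$, on $J\cap I_n$,

$$\Delta_n'+2\pi t=2\pi\mathcal N\,[T(y_n)-T(y_2)]+\Delta_2'+2\pi t .$$

The bracket has modulus at least $c$. For $|t|\le6/B$, the last two terms are $O(1/B)=O(X^{1/2})$. The phase derivative therefore has modulus at least $c\mathcal N$, while $|\Delta_n''|\le C\mathcal N$.

One integration by parts bounds the contribution of harmonic $n$ by $C\rho_c\sqrt B/(B\mathcal N)$. Moreover, $1/(B\mathcal N)\le1/(BX)<8B^2/\varepsilon\le8\varepsilon$. Throughout the window we thus have

$$z_s(t)=\rho_c\sqrt B\,a\,[R(t)+O(\varepsilon)].$$

It follows that $\mu\ge c\rho_c\sqrt B$ and $\xi_s\le C\varepsilon\mu$. Fix $\varepsilon_0$ so that $\xi_s\le\mu/(2\rho_*)$. Since $1+\sigma/\sqrt2<1.151$, Eq. (13) holds whenever $\mu\ge1.3\rho_*$. This is the case out to a distance $c\sqrt B\,D_c$, and $\sqrt B\asymp(\rho_*X)^{-1/6}$. ∎

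Adding these cells to a circular bank raises $\rho_*^2$ by at most a constant at fixed $\alpha$. Compared with Theorem 2, it increases $D_{1/2}^3$ by a factor of at least $cX/\sqrt{\rho_*}$. At fixed $\alpha$, $\rho_*^2$ grows only logarithmically with the number of cells, so this gain is unbounded as the mass decreases.

## V. Conclusion

We have bounded the reach of quasicircular searches for eccentric binaries with the signal-consistency test included.

For well-matched signals, Theorem 1 gives an explicit guarantee that holds for any waveform model. For long inspirals, Theorem 2 shows that the retained fraction of the circular reach is at most of order $\mathcal M_c^{5/6}/e_0$. This holds for both the autocorrelation test and Allen's $\chi^2$ test. The mild behaviour reported in Ref. [6] therefore cannot persist to arbitrarily low mass. The upper limits of Ref. [8] become arbitrarily loose in the same regime. Theorem 3 shows that circular phase models alone can exceed the fitting-factor reach by an unbounded factor.

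These results have limits. They concern one detector, Gaussian noise and the definition of a found signal in Section III C. They apply to the full GstLAL likelihood ratio only insofar as it enforces Eq. (12). Theorems 2 and 3 use stationary-phase inspirals, and we have not evaluated their constants. They determine scalings, but they give neither a loss at a specified mass nor the mass at which those scalings set in. We also do not claim that the exponent in Theorem 2 is attained, since the reach may be shorter still.

Injections with $X\gg1$ could locate the onset, and neutron-star and subsolar binaries are the natural targets. Their signature would be loud triggers whose SNR time series is nearly monochromatic. The behaviour of the narrow-band bank in non-Gaussian noise also remains to be tested.

## Appendix A: Geometry of the eccentric track

All values of $y$ that occur lie in $Y=[(2f_2)^{-8/3},y_0]$. On each $I_n$ we have $|y_n'|\asymp1$ and $|y_n''|\le C$.

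**Lemma 1.** *On $Y$, $T'\asymp1$ and $-T''\asymp e_0^2$. Every higher derivative of $T$ is $O(e_0^2)$.*

*Proof.* The functions $P$ and $E$ are smooth with strictly positive derivatives on $[0,e_{\max}^2]$, and $P(e_0^2)\asymp e_0^2$. Equation (7) gives

$$\frac{du}{dy}=\frac{19}{24}\,\frac{P(e_0^2)\,(y/y_0)^{19/24}}{y\,P'(u)}\asymp e_0^2 .$$

Every further derivative of $u$ retains a factor $P(e_0^2)$. The claims follow from $T'=1/E(u)$ and $T''=-E'(u)\,u'/E(u)^2$. ∎

For a given cell, define

$$m(n,f)=|G_n(y_n(f))|+|G_n'(y_n(f))|.$$

**Lemma 2.** *Let $(n_*,f_*)$ minimize $m$ over all $n$ and all $f\in I_n$. Then $m(n,f)\ge c\,|f-f_*|$ everywhere. If $n\ne n_*$, then $m(n,f)\ge c$.*

*Proof.* Put $y=y_n(f)$, $y_*=y_{n_*}(f_*)$ and $m=m(n,f)$. By minimality, $m(n_*,f_*)\le m$.

The combination

$$e_0^2\,(G_n-yG_n')=T-yT'-\theta$$

does not depend on $n$. Its values at $y$ and $y_*$ are both $O(e_0^2m)$. Its derivative is $-yT''\ge ce_0^2$. Hence $|y-y_*|\le Cm$. If $n=n_*$, this proves the claim.

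Next, $\kappa_n=T'(y)-e_0^2G_n'(y)$, and similarly for $n_*$. Thus

$$|\kappa_n-\kappa_{n_*}|\le Cm,\qquad \kappa_{n_*}\ge c-m.$$

If $n\ne n_*$, the ratio $\kappa_n/\kappa_{n_*}=(n_*/n)^{8/3}$ is bounded away from one, because $n$ and $n_*$ are bounded integers. This forces $m\ge c$. The band is bounded, so $m\ge c|f-f_*|$ also holds. ∎

## Appendix B: Oscillatory integrals

We use van der Corput's lemma [22]. It states that if $|\Delta''|\ge L$ on an interval, then

$$\Big|\int be^{i\Delta}df\Big|\le CL^{-1/2}\|b\|_{BV}$$

on that interval.

**Lemma 3.** *Let $\Delta=\Delta_j$ be given by Eq. (15), let $n=n_j$, and put $\mathcal I=\int_{I_n}be^{i\Delta}df$ with $\|b\|_{BV}\le C$.*

*(i) If $\|b\|_{BV}\le C\ell$ on $|f-f_*|\le2\ell$ for every $\ell>0$, then $|\mathcal I|\le CX^{-1/2}$.*

*(ii) If $\eta_j=0$, then $|\mathcal I|\le CX^{-1/3}$.*

*(iii) If $m(n,f)\ge c$ throughout $I_n$, then $|\mathcal I|\le CX^{-1/2}$.*

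*Proof.* The claims are trivial for bounded $X$, so let $X$ be large. Put $g(f)=G_n(y_n(f))$.

By Lemma 1, $G_n'$ varies by at most a constant $C_0$ over $Y$. If $|G_n'|\ge C_0+1$ anywhere, then $|g'|\ge c$ everywhere. In that case $|\Delta''|\ge cX$, and van der Corput's lemma proves all three claims. We may therefore assume that $|g'|,|g''|\le C$.

Let $K$ be an interval of length at most $C\ell$ on which $|g|+|g'|\ge c\ell$. Suppose that $X\ell\ge1$ and that $\|\eta_j\|_{C^1}$ is at most a sufficiently small constant times $\ell$. We claim that

$$\Big|\int_Kbe^{i\Delta}df\Big|\le C(X\ell)^{-1/2}\,\|b\|_{BV(K)}. \tag{B1}$$

Both $g$ and $g'$ are Lipschitz. We can thus divide $K$ into a bounded number of intervals, on each of which either $|g'|\ge c\ell$ throughout or $|g|\ge c\ell$ throughout.

In the first case $|\Delta''|\ge cX\ell$, and van der Corput's lemma applies.

In the second case $|\Delta'|\ge cX\ell$ and $|\Delta''|\le CX$. Integration by parts gives the bound

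$$C\|b\|_{BV(K)}\Big[\frac1{X\ell}+\frac{X\ell}{(X\ell)^2}\Big]\le\frac{C\|b\|_{BV(K)}}{X\ell}.$$

This proves Eq. (B1). Claim (iii) is the case $\ell=1$.

For the other claims, divide $I_n$ into a core $|f-f_*|\le\ell_0$ and shells $\ell\le|f-f_*|\le2\ell$, with $\ell=2^i\ell_0\le C$. Each shell consists of at most two intervals. By Lemma 2, $|g|+|g'|\ge c\ell$ on them.

For (i), take $\ell_0$ to be a large constant times $X^{-1/4}$, so that Eq. (B1) applies to every shell. The core contributes at most $C\ell_0^2\le CX^{-1/2}$. The shells contribute at most

$$C\sum_\ell\ell\,(X\ell)^{-1/2}\le CX^{-1/2}.$$

For (ii), take $\ell_0=X^{-1/3}$. The core contributes at most $CX^{-1/3}$. The shells contribute at most $C\sum_\ell(X\ell)^{-1/2}\le CX^{-1/3}$. ∎
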